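\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\num}{{\rm num}}
\newcommand{\red}{{\rm red}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Num}{{\rm Num}}
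\newcommand{\Id}{{\rm Id}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Functoriality of numerical cobordism]{On the functoriality of algebraic cobordism modulo numerical equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that algebraic cobordism modulo numerical equivalence is a generically constant oriented Borel-Moore homology theory with localization, and a quotient of algebraic cobordism modulo algebraic equivalence. This theorem was stated by Banerjee and Park. We deduce it from the naturality of one pairing. An example shows that their definition must be corrected on singular schemes, and we make the smallest possible correction.

We also prove finite generation over the Lazard ring. On a smooth projective variety, the theory recovers the numerical Chow group up to a finite kernel, which can be nonzero.
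\end{abstract}

\maketitle

\section{Introduction}

Rational, algebraic and numerical equivalence of algebraic cycles each have a counterpart for cobordism cycles. The first gives the algebraic cobordism $\Omega_*$ of Levine and Morel \cite{LM}, and the second gives the theory $\Omega^{\alg}_*$ of Krishna and Park \cite{KP}. The third was introduced by Banerjee and Park \cite{BP}. For a smooth projective variety $T$, they divide $\Omega_*(T)$ by the radical $\sR(T)$ of the intersection pairing, which takes values in the Lazard ring $\bL$.

Our aim is a short proof of their main theorem, which extends this quotient to a homology theory on all quasi-projective schemes. The difficulty is that an open or singular scheme has no intersection pairing. In \cite[\S 4]{BP}, the radical is transported first along a smooth compactification and then along a desingularization. One must then prove independence of both choices, and treat the operations and the axioms one at a time, using normal crossing divisors and Noetherian induction.

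These steps can be avoided by allowing parameters in the second argument of the pairing. For any scheme $X$, a class $\alpha\in\Omega_*(T)$ pairs with $\beta\in\Omega_*(T\times X)$ to give $\la\alpha,\beta\ra_X\in\Omega_*(X)$. In \S\ref{sec:num}, we let $\sN_*(X)$ be generated by these classes for all $T$ and all $\alpha\in\sR(T)$, and we put $\Omega^{\num}_*=\Omega_*/\sN_*$. The pairing involves only the factor $T$, so it commutes with every operation on $X$. An axiom for $\Omega^{\num}_*$ on $X$ then follows from the same axiom for $\Omega_*$ on the schemes $T\times X$. In \S\ref{sec:OBM}, this gives:

\begin{theorem}[{cf. \cite[Theorem 1.1]{BP}}]\label{thm:main}
Over any field $k$ of characteristic $0$, the following hold.
\begin{enumerate}
\item The operations of $\Omega_*$ make $\Omega^{\num}_*$ an oriented Borel-Moore homology theory on $\Sch_k$, so that it has homotopy invariance and the projective bundle formula. Graded by codimension, it is an oriented cohomology theory on $\Sm_k$.
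\item $\Omega^{\num}_*$ has the localization property, is generically constant, and satisfies the generalized degree formula.
\item The quotient map factors into surjective morphisms $\Omega_*\to\Omega^{\alg}_*\to\Omega^{\num}_*$ of oriented Borel-Moore homology theories.
\end{enumerate}
\end{theorem}

Our groups are those of \cite{BP} on all smooth schemes, and on all schemes after tensoring with $\Q$ (Proposition \ref{prop:compare}). On singular schemes an integral change is unavoidable. With \cite[Definition 4.11]{BP} as written, push-forwards do not descend to the quotient, and the theorem is false (Example \ref{ex:singular}). Our $\sN_*$ is the smallest enlargement of their subgroups that is stable under push-forwards.

The idea of dividing by images of correspondences is not ours. Vishik uses it in \cite[Example 4.1, Definition 4.3]{Vishik} to define the numerical version of an oriented cohomology theory on smooth varieties, leaving the axioms to the reader; see also Gille and Vishik \cite[Example 4.6]{GV}. Algebraic equivalence is described in the same terms in \cite[Remark 4.4]{Vishik}. Such a theory is usually extended to singular schemes by a colimit (\cite[\S 2.2]{GV}), which gives push-forwards but does not by itself give l.c.i.\ pull-backs. What we add is that the construction can be made directly in Borel-Moore homology. No extension step is then needed, and one statement, Proposition \ref{prop:key}, supplies the operations and the axioms on all schemes at once.

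For the finiteness and comparison statements of \cite[Theorem 1.3]{BP}, we prove in \S\ref{sec:ext}:

\begin{theorem}\label{thm:finite}
Let $X\in\Sch_k$, and let $\phi:\Omega_*\to\CH_*$ be the canonical morphism.
\begin{enumerate}
\item The $\bL$-module $\Omega^{\num}_*(X)$ is finitely generated.
\item $\Omega^{\num}_*(X)\otimes_{\bL}\Z\simeq\CH_*(X)/\phi(\sN_*(X))$. If $X$ is a smooth projective variety, this group maps onto the classical numerical Chow group $\CH^{\num}_*(X)$, and the kernel is its finite torsion subgroup.
\end{enumerate}
\end{theorem}

This kernel is asserted to vanish in \cite[Theorem 3.4(1)]{BP}, but it is nonzero for a Pfister quadric (Example \ref{ex:quadric}).

\medskip

\noindent\textbf{Conventions:} The field $k$ has characteristic $0$. Schemes are quasi-projective over $k$, and varieties are integral schemes. We write $\Sch_k$ for the category of schemes, $\Sm_k$ for that of smooth ones, and $\pi_X$, $\Delta_X$ for the structure map and the diagonal of $X$. All l.c.i.\ morphisms have pure relative dimension. Everything said about \cite{BP} refers to the version of December 2013.

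\section{Recollection of Borel-Moore theories and cobordism}\label{sec:recall}

We list what the proof of Theorem \ref{thm:main} takes from the literature.

\begin{definition}[{\cite[Definition 5.1.3]{LM}}]\label{def:OBM}
An \emph{oriented Borel-Moore homology theory} on $\Sch_k$ consists of graded groups $A_*(X)$, functorial projective push-forwards, l.c.i.\ pull-backs, and an associative, commutative and unital external product $\times$, subject to the following axioms.
\begin{itemize}
\item[(Ad)] Push-forward gives $\bigoplus A_*(X_i)\simeq A_*(\coprod X_i)$ for finite disjoint unions.
\item[(BM1)] Pull-backs are functorial.
\item[(BM2)] If $f$ is projective, $g$ is l.c.i., and they are Tor-independent, then $g^*f_*=f'_*g'^*$, where $f',g'$ are the base changes.
\item[(BM3)] $(f\times g)_*(a\times b)=f_*a\times g_*b$ for projective $f,g$, and $(f\times g)^*(a\times b)=f^*a\times g^*b$ for l.c.i.\ $f,g$.
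\item[(PB)] Let $q:P\to X$ be the projectivization of a bundle of rank $n+1$, and let $s$ be the zero section of $\sO(1)$. Then $\sum_{i=0}^n(s^*s_*)^iq^*:\bigoplus_{i=0}^nA_{*-n+i}(X)\to A_*(P)$ is bijective.
\item[(EH)] If $p:V\to X$ is a torsor under a vector bundle, then $p^*$ is bijective.
\item[(CD)] Let $W=(\bP^N)^r$, and let $D\subset W$ be defined by a monomial in the last coordinates of the factors. Then the push-forward $A_*(D)\to A_*(W)$ is injective.
\end{itemize}
\end{definition}

On $\Sm_k$, such a theory gives an oriented cohomology theory with product $a\cdot b=\Delta^*(a\times b)$, by \cite[Proposition 5.2.1]{LM}. In particular, the projection formula holds there. For a projective $f:Y\to X$ with $Y$ a smooth variety, we put $1_Y=\pi_Y^*1$ and $[Y\to X]=f_*1_Y$.

The theory has the \emph{localization property} if
\[
A_*(Z)\xrightarrow{i_*}A_*(X)\xrightarrow{j^*}A_*(U)\to0
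\]
is exact for each closed $i:Z\to X$ with open complement $j:U\to X$. It is \emph{generically constant} if, for each variety $X$, pull-back gives an isomorphism $A_*(k)\to\varinjlim_UA_{*+\dim X}(U)$, where $U$ runs over the nonempty smooth open subsets of $X$. In that case, a class $a$ on a reduced scheme $X$ has a degree $\deg_Z(a)\in A_*(k)$ along each irreducible component $Z$. The \emph{generalized degree formula} says that, given desingularizations $\widetilde Z$ of all closed subvarieties $Z\subset X$, each $a\in A_*(X)$ is a finite sum
\begin{equation}\label{eq:degree}
a=\sum_Z\omega_Z\,[\widetilde Z\to X],\qquad\omega_Z\in A_*(k),
\end{equation}
with $\omega_Z=\deg_Z(a)$ whenever $Z$ is a component of $X$.

\begin{theorem}[Levine-Morel]\label{thm:LM}\
\begin{enumerate}
\item $\Omega_*$ is an oriented Borel-Moore homology theory, and $\Omega_*(k)=\bL$ is a polynomial ring over $\Z$ on generators of positive degree \cite[Theorems 1.2.7, 7.1.3]{LM}.
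\item The classes $[Y\to X]$ generate the group $\Omega_*(X)$. In particular, $\Omega_n=0$ for $n<0$ \cite[Lemma 2.5.11]{LM}.
\item $\Omega_*$ has the localization property, is generically constant, and satisfies \eqref{eq:degree} \cite[Theorem 3.2.7, Corollary 4.4.3, Theorem 4.4.7]{LM}.
\item $\phi$ induces an isomorphism $\Omega_*\otimes_{\bL}\Z\simeq\CH_*$ \cite[Theorem 4.5.1]{LM}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Krishna-Park \cite[Theorem 1.1, Proposition 3.13]{KP}}]\label{thm:KP}
The map $\Omega_*\to\Omega^{\alg}_*$ is a surjective morphism of oriented Borel-Moore homology theories. Its kernel on $X$ is generated by the classes
\[
f_*\bigl(c_1(\sL|_{t_1\times Y})-c_1(\sL|_{t_2\times Y})\bigr).
\]
Here $f:Y\to X$ is projective, $Y$ is a smooth variety, $t_1,t_2$ are rational points of a smooth projective connected curve $C$, and $\sL$ is a line bundle on $C\times Y$.
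\end{theorem}

\section{Numerical equivalence on arbitrary schemes}\label{sec:num}

\subsection{The pairing with parameters}
From now on, $T$ denotes a smooth projective variety. For any scheme $X$, the map $\Delta_T\times\Id_X$ is a regular embedding, since $X$ is flat over $k$, and $\pi_T\times\Id_X$ is projective. So, for $\alpha\in\Omega_*(T)$ and $\beta\in\Omega_*(T\times X)$, we may put
\[
\la\alpha,\beta\ra_X:=(\pi_T\times\Id_X)_*(\Delta_T\times\Id_X)^*(\alpha\times\beta)\in\Omega_*(X).
\]
For $X=\Spec k$, this is the intersection pairing $\la\alpha,\beta\ra=\pi_{T*}(\alpha\cdot\beta)\in\bL$. Its radical
\[
\sR(T):=\{\alpha\in\Omega_*(T)\mid\la\alpha,\beta\ra=0\text{ for all }\beta\in\Omega_*(T)\}
\]
is the graded group of numerically trivial classes of \cite[Definition 3.1]{BP}.

\begin{definition}\label{def:num}
For $X\in\Sch_k$, let $\sN_*(X)\subset\Omega_*(X)$ be the graded subgroup generated by the classes $\la\alpha,\beta\ra_X$, for all $T$, all $\alpha\in\sR(T)$ and all $\beta\in\Omega_*(T\times X)$. Put $\Omega^{\num}_*(X):=\Omega_*(X)/\sN_*(X)$.
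\end{definition}

By the definition of the radical, $\sN_*(k)=0$. Thus $\Omega^{\num}_*(k)=\bL$.

\subsection{Basic functoriality}

\begin{lemma}\label{lem:natural}
Let $f:X\to Y$ be projective, let $g:Y\to X$ be l.c.i., and let $\gamma\in\Omega_*(Y)$. For $\alpha\in\Omega_*(T)$ and $\beta\in\Omega_*(T\times X)$, we have, respectively,
\begin{align*}
f_*\la\alpha,\beta\ra_X&=\la\alpha,(\Id_T\times f)_*\beta\ra_Y,\\
g^*\la\alpha,\beta\ra_X&=\la\alpha,(\Id_T\times g)^*\beta\ra_Y,\\
\la\alpha,\beta\ra_X\times\gamma&=\la\alpha,\beta\times\gamma\ra_{X\times Y}.
\end{align*}
\end{lemma}

\begin{proof}
Since $k$ is a field, for any morphisms $S'\to S$ and $X'\to X$ the schemes $S'\times X$ and $S\times X'$ are Tor-independent over $S\times X$, with fiber product $S'\times X'$. Hence, by (BM2) and functoriality, a push-forward or pull-back in the first factor of a product commutes with one in the second factor. So $f_*$ and $g^*$ move past $(\pi_T\times\Id)_*$ and $(\Delta_T\times\Id)^*$. They move past $\alpha\times-$ by (BM3). The last formula follows from (BM3) and the associativity of $\times$.
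\end{proof}

By an \emph{operation} we mean a map $u:\bigoplus_{i=1}^r\Omega_*(X_i)\to\Omega_*(Y)$ whose components are given as composites of projective push-forwards, l.c.i.\ pull-backs and maps $-\times\gamma$. Replacing each morphism $h$ in these composites by $\Id_T\times h$, and keeping the classes $\gamma$, we get a map
\[
u_T:\bigoplus_{i=1}^r\Omega_*(T\times X_i)\to\Omega_*(T\times Y).
\]

\begin{proposition}\label{prop:key}
An operation $u$ maps $\bigoplus_i\sN_*(X_i)$ into $\sN_*(Y)$. If $u_T$ is surjective for every $T$, then it maps $\bigoplus_i\sN_*(X_i)$ onto $\sN_*(Y)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:natural}, $u\bigl((\la\alpha,\beta_i\ra_{X_i})_i\bigr)=\la\alpha,u_T((\beta_i)_i)\ra_Y$. Thus $u$ sends generators to generators. If every $u_T$ is surjective, then every generator of $\sN_*(Y)$ occurs on the right.
\end{proof}

\subsection{Comparison with the definition of Banerjee and Park}
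Let $X$ be a smooth variety, and let $p_1,p_2$ be the projections of $T\times X$. Since $\Delta_T\times\Id_X=(p_1\times\Id_{T\times X})\circ\Delta_{T\times X}$, we have
\begin{equation}\label{eq:smooth}
\la\alpha,\beta\ra_X=p_{2*}(p_1^*\alpha\cdot\beta).
\end{equation}

\begin{proposition}\label{prop:compare}\
\begin{enumerate}
\item If $X$ is a smooth projective variety, then $\sN_*(X)=\sR(X)$.
\item If $j:U\to X$ is an open immersion in $\Sch_k$, then $\sN_*(U)=j^*\sN_*(X)$.
\item For $X\in\Sch_k$, we have $\sN_*(X)=\sum f_*\sN_*(Y)$, where $f:Y\to X$ runs over the projective morphisms from smooth varieties.
\item If $f:Y\to X$ is projective and surjective, then $\sN_*(X)/f_*\sN_*(Y)$ is torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For each $\gamma\in\Omega_*(X)$, the map $\la-,\gamma\ra=\pi_{X*}\Delta_X^*(-\times\gamma)$ is an operation, so it sends $\sN_*(X)$ into $\sN_*(k)=0$. Hence $\sN_*(X)\subset\sR(X)$. Conversely, $\alpha=\la\alpha,\Delta_{X*}1_X\ra_X$ by \eqref{eq:smooth} and the projection formula.

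(2) Each $(\Id_T\times j)^*$ is surjective by localization for $\Omega_*$, so Proposition \ref{prop:key} applies.

(3) Proposition \ref{prop:key} gives $\supset$. The group $\Omega_*(T\times X)$ is generated by classes $\beta=[(g,f):Y\to T\times X]$, and $f$ is projective because $T$ is. We have $\beta=(\Id_T\times f)_*\beta'$, where $\beta'=[(g,\Id_Y):Y\to T\times Y]$. So $\la\alpha,\beta\ra_X=f_*\la\alpha,\beta'\ra_Y$, which gives $\subset$.

(4) The map $(\Id_T\times f)_*$ is surjective on $\CH_*\otimes\Q$. By Theorem \ref{thm:LM}(2),(4) and the graded Nakayama lemma, it is surjective on $\Omega_*\otimes\Q$. Now use Lemma \ref{lem:natural}.
\end{proof}

For a smooth variety $U$, \cite[Definition 4.5]{BP} uses the subgroup $j^*\sR(X)$, where $j:U\to X$ is a smooth compactification. By (1) and (2), this is $\sN_*(U)$. For a general $X$, \cite[Definition 4.11]{BP} uses $f_*\sN_*(\widetilde X)$, where $f:\widetilde X\to X$ desingularizes the components of $X_{\red}$. By (4), this agrees with $\sN_*(X)$ up to torsion. By (3), closing these subgroups under projective push-forwards gives exactly $\sN_*$.

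\section{The oriented Borel-Moore homology theory $\Omega^{\num}_*$}\label{sec:OBM}

In this section we prove Theorem \ref{thm:main}.

\subsection{The axioms}

\begin{theorem}\label{thm:OBM}
$\Omega^{\num}_*$ is an oriented Borel-Moore homology theory with the localization property, and $\Omega_*\to\Omega^{\num}_*$ is a morphism of such theories.
\end{theorem}

\begin{proof}
Push-forwards, pull-backs and external products descend to $\Omega^{\num}_*$, by Proposition \ref{prop:key} and the commutativity of $\times$. All identities among them are inherited, including (BM1)--(BM3).

Each of (Ad), (PB) and (EH) says that a certain operation $u$ is bijective. In each case, $u_T$ is the map in the same axiom for the disjoint union, bundle or torsor obtained by taking the product with $T$. So $u$ and all $u_T$ are bijective on $\Omega_*$. By Proposition \ref{prop:key}, $u$ identifies the subgroups $\sN_*$ of its source and target. Hence it is bijective on $\Omega^{\num}_*$.

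In particular, $r$ applications of this to (PB), starting from $\sN_*(k)=0$, give $\sN_*(W)=0$ for $W=(\bP^N)^r$. The injection $\Omega_*(D)\to\Omega_*(W)=\Omega^{\num}_*(W)$ factors through the surjection $\Omega_*(D)\to\Omega^{\num}_*(D)$. This proves (CD).

For localization, the surjectivity of $j^*$ and the relation $j^*i_*=0$ are inherited. Suppose $a\in\Omega_*(X)$ and $j^*a\in\sN_*(U)$. By Proposition \ref{prop:compare}(2), $j^*a=j^*a'$ for some $a'\in\sN_*(X)$. Then $a-a'\in i_*\Omega_*(Z)$, as required.
\end{proof}

\subsection{Generic constancy}

\begin{proposition}\label{prop:constant}
$\Omega^{\num}_*$ is generically constant and satisfies \eqref{eq:degree}.
\end{proposition}

\begin{proof}
The map $\bL\to\varinjlim_U\Omega^{\num}_*(U)$ is surjective, because this holds for $\Omega_*$. If $a$ is in its kernel, then $\pi_U^*a\in\sN_*(U)$ for some smooth variety $U$. Pull back to a closed point $x\in U$ and push forward to $\Spec k$. We get $[x\to\Spec k]\,a\in\sN_*(k)=0$. Here $[x\to\Spec k]$ is the positive integer $[k(x):k]$, since $\Omega_0(k)=\CH_0(k)=\Z$. As $\bL$ is torsion-free, $a=0$.

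The surjection $\Omega_*\to\Omega^{\num}_*$ is the identity on $\bL$ and commutes with pull-backs, so it preserves degrees. It therefore carries \eqref{eq:degree} for $\Omega_*$ to \eqref{eq:degree} for $\Omega^{\num}_*$.
\end{proof}

\subsection{Comparison with $\Omega^{\alg}_*$}

\begin{proposition}\label{prop:alg}
For $X\in\Sch_k$, the kernel of $\Omega_*(X)\to\Omega^{\alg}_*(X)$ lies in $\sN_*(X)$.
\end{proposition}

\begin{proof}
We use the notation of Theorem \ref{thm:KP}. For $t\in C(k)$, put $[t]=t_*1$. Then $p_1^*[t]=(t\times\Id_Y)_*1_Y$ on $C\times Y$, so \eqref{eq:smooth} and the projection formula give
\begin{equation}\label{eq:point}
\la[t],\beta\ra_Y=(t\times\Id_Y)^*\beta.
\end{equation}
In particular, $\la[t],-\ra=t^*$ on $\Omega_*(C)$. By \eqref{eq:degree}, this $\bL$-module is generated by $1_C$ and the classes of closed points. The map $t^*$ sends the former to $1$ and the latter into $\Omega_{-1}(k)=0$, so it does not depend on $t$. Thus $[t_1]-[t_2]\in\sR(C)$, and \eqref{eq:point} gives
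\[
c_1(\sL|_{t_1\times Y})-c_1(\sL|_{t_2\times Y})=\la[t_1]-[t_2],c_1(\sL)\ra_Y\in\sN_*(Y).
\]
We conclude by applying $f_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Theorem \ref{thm:OBM} and Proposition \ref{prop:constant}, together with the remark after Definition \ref{def:OBM}. Proposition \ref{prop:alg} gives the surjection $\Omega^{\alg}_*\to\Omega^{\num}_*$ in (3). It respects push-forwards, pull-backs and products, because on both sides these are induced from $\Omega_*$.
\end{proof}

\section{Some complements}\label{sec:ext}

\subsection{Finiteness and comparison with algebraic cycles}
Let $X$ be a smooth projective variety, and let $\Num_*(X)\subset\CH_*(X)$ be the group of numerically trivial cycles. We use two further standard facts. First, $\CH^{\num}_*(X)=\CH_*(X)/\Num_*(X)$ is free abelian of finite rank (\cite[Example 19.1.4]{Fulton}). Second, let $\bb=(b_1,b_2,\ldots)$ be variables with $\deg b_i=i$. Chern classes define a graded ring homomorphism
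\[
\ch:\Omega_*(X)\to\CH_*(X)[\bb],
\]
which equals $\phi$ modulo $(\bb)$, is bijective after tensoring with $\Q$, and satisfies $\ch(\pi_{X*}a)=\pi_{X*}(\ch(a)\cdot\td_X)$ for a unit $\td_X\in\CH_*(X)[\bb]$. See \cite[Theorems 4.1.28, 4.5.1 and \S 7.4]{LM}.

\begin{lemma}\label{lem:ch}
For a smooth projective variety $X$, we have $\sN_*(X)=\ch^{-1}(\Num_*(X)[\bb])$.
\end{lemma}

\begin{proof}
We have $\ch\la\alpha,\gamma\ra=\pi_{X*}(\ch(\alpha)\cdot\ch(\gamma)\cdot\td_X)$. The map $\ch$ is injective on the torsion-free ring $\bL$, and the classes $\ch(\gamma)\cdot\td_X$ span $\CH_*(X)[\bb]\otimes\Q$. So $\alpha\in\sR(X)$ if and only if $\pi_{X*}(\ch(\alpha)\cdot z)=0$ for all $z\in\CH_*(X)$. Now use Proposition \ref{prop:compare}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(1) Let $X$ be a smooth projective variety. By Lemma \ref{lem:ch}, $\Omega^{\num}_*(X)$ embeds in $\CH^{\num}_*(X)[\bb]$, so each of its graded pieces is a finitely generated abelian group. By \eqref{eq:degree}, the pieces of degrees $0,\ldots,\dim X$ generate it over $\bL$. Hence it is finitely generated.

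For a smooth variety $U$, the module $\Omega^{\num}_*(U)$ is a quotient of that of a smooth compactification. For a general $X$, localization lets us assume that $X$ is reduced. We then remove a nonempty smooth irreducible open subset, and conclude by localization and Noetherian induction.

(2) The isomorphism follows from Theorem \ref{thm:LM}(4) and the right exactness of $-\otimes_{\bL}\Z$. Let $X$ be a smooth projective variety. Setting $\bb=0$ in Lemma \ref{lem:ch} gives $\phi(\sN_*(X))\subset\Num_*(X)$. If $z\in\Num_*(X)$, then $mz=\ch(\alpha)$ for some $m>0$ and $\alpha\in\Omega_*(X)$. By the lemma $\alpha\in\sN_*(X)$, and $\phi(\alpha)=mz$. So the kernel $\Num_*(X)/\phi(\sN_*(X))$ is torsion. It is the whole torsion subgroup because $\CH^{\num}_*(X)$ is free, and it is finite by (1).
\end{proof}

\subsection{Two examples}
We show that both departures from the statements of \cite{BP} are necessary. The first example starts from a variety of Godeaux-Serre type.

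\begin{example}\label{ex:singular}
Over any $k$, we construct a variety $X$, a desingularization $f:\widetilde X\to X$, and a smooth projective subvariety $i:Z\to X$ such that $i_*\sR(Z)\not\subset f_*\Omega_*(\widetilde X)$.

Let $E\subset\bP^7$ be defined by $\sum_{m=1}^8m^ex_m^2=0$ for $e=0,1,2,3$. By the Vandermonde determinant, each point of $E$ has at least five nonzero coordinates. So $E$ is a smooth complete intersection of dimension $3$, and the involution changing the signs of $x_1,\ldots,x_4$ acts freely on it. Let $p:E\to Z$ be the quotient. Then $p_*\sO_E=\sO_Z\oplus L$, where $L^{\otimes2}$ is trivial and $L$ is not, since $H^0(E,\sO_E)=k$.

Put $\zeta=c_1(L)\in\Omega_2(Z)$. The formal group law gives $0=c_1(L^{\otimes2})=(2+\nu)\zeta$ with $\nu$ nilpotent. So $\zeta$ is torsion, and hence $\zeta\in\sR(Z)$. By the Grothendieck-Lefschetz theorem (\cite[XII, Corollaire 3.7]{SGA2}), $\CH_2(E)$ is generated by a hyperplane section. Its push-forward is a nonzero effective divisor, so $p_*\CH_2(E)$ is torsion-free. Since $\phi(\zeta)$ has order $2$, we get $\phi(\zeta)\notin p_*\CH_2(E)$.

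Now let $X$ be the relative spectrum over $Z$ of the subalgebra $\sO_Z\oplus t\,(p_*\sO_E)[t]$ of $(p_*\sO_E)[t]$. The finite map $f:\widetilde X=E\times\A^1\to X$ is an isomorphism where $t\neq0$. The complement is a copy $i:Z\to X$ of $Z$, which is the singular locus, and over it $f$ restricts to $p$. By \cite[Example 1.8.1]{Fulton}, the sequence of push-forwards
\[
\CH_2(E)\to\CH_2(Z)\oplus\CH_2(\widetilde X)\to\CH_2(X)\to0
\]
is exact. So $i_*\zeta\in f_*\Omega_*(\widetilde X)$ would force $\phi(\zeta)\in p_*\CH_2(E)$, which is false.

Thus $i_*$ does not descend to the quotients of \cite[Definition 4.11]{BP}. The step that fails there is \cite[Lemma 4.12]{BP}: a morphism into the singular locus need not lift to desingularizations.
\end{example}

\begin{example}\label{ex:quadric}
Let $k=\R$, and let $Q\subset\bP^7$ be the Pfister quadric $x_1^2+\cdots+x_8^2=0$. Vishik and Yagita \cite{VY} proved that $\Omega_*(Q)$ injects into the free $\bL$-module $\Omega_*(Q_{\C})$, so it is torsion-free. A numerically trivial cycle on $Q$ remains so on the split quadric $Q_{\C}$, where it vanishes; hence it is killed by $2$. By Lemma \ref{lem:ch}, $\sN_*(Q)$ is then torsion, and therefore zero. So $\Omega^{\num}_*(Q)\otimes_{\bL}\Z=\CH_*(Q)$. By Karpenko \cite[Theorem 6.1]{Karpenko}, $\CH^2(Q)$ has torsion subgroup $\Z/2$. Thus the kernel in Theorem \ref{thm:finite}(2) is nonzero.
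\end{example}

\end{document}
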